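\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,paralist,xspace}

\DeclareMathOperator{\pert}{pert}
\DeclareMathOperator{\skel}{skel}
\let\doendproof\endproof
\renewcommand{\endproof}{\hfill$\qed$\doendproof}
\newcommand{\minmaxface}{\textsc{MinMaxFace}\xspace}
\newcommand{\uniform}{\textsc{UniformFaces}\xspace}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\eps}{\varepsilon}

\title{Small and Uniform Faces in Planar Embeddings:\\
Ratio $7/4+\eps$ and a Complete Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Given a biconnected planar multigraph, \minmaxface asks for an embedding whose largest face is smallest, and \uniform asks for an embedding whose faces all have the same size~$k$.

We improve the approximation ratio for \minmaxface from $6$ to $7/4+\eps$ and show that every ratio below $3/2$ is NP-hard. A ratio below $7/4$ would carry over to planar graph balancing. We prove that \uniform is NP-complete for $k=5$ and $k=8$, the two values that were open. Hence it is polynomial for $k\in\{3,4,6\}$ and NP-complete for all other $k\ge3$. Finally, both problems are NP-complete on series-parallel graphs when $k$ is not fixed, and on these graphs \minmaxface has a polynomial-time approximation scheme.
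\end{abstract}

\section{Introduction}

The number of faces of a connected planar graph is determined by Euler's formula, and their total size is twice the number of edges. How this total is distributed among the faces depends on the embedding. Since a drawing inherits the faces of its embedding, one would like to choose the embedding with the faces in mind.

Mutzel and Weiskircher~\cite{mw} gave an integer program that optimizes arbitrary costs of facial cycles over all embeddings. Woeginger~\cite{w} proved that minimizing the number of long faces is NP-hard. Da Lozzo and Rutter~\cite{dr} studied how many cycles from a given list can be made facial.

We consider two problems introduced by Da Lozzo, Jel\'inek, Kratochv\'il, and Rutter~\cite{djkr}. In \minmaxface the size of the largest face is to be minimized. For biconnected graphs, they showed that deciding whether the optimum is at most $k$ is polynomial for $k\le4$ and NP-complete for $k\ge5$, which excludes ratios below $6/5$. They also gave a $6$-approximation. In \uniform one seeks a \emph{$k$-uniform} embedding, that is, one with all faces of size~$k$. They solved this in polynomial time for $k=3,4,6$ and proved it NP-complete for odd $k\ge7$ and even $k\ge10$. They left three questions: the cases $k=5$ and $k=8$, the complexity of both problems on series-parallel graphs, and fixed-parameter tractability with respect to treewidth. We know of no later progress on these questions or on the approximation ratio.

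\minmaxface is related to \emph{graph balancing}, where each edge of a weighted multigraph is assigned to one of its endpoints so as to minimize the largest total weight at a vertex. Ebenlendr, Kr\v{c}\'al, and Sgall~\cite{eks} gave a $7/4$-approximation and showed that ratios below $3/2$ are NP-hard. The problem remains strongly NP-hard on planar graphs~\cite{amo}. Jansen and Rohwedder~\cite{jr} proved that the configuration LP has integrality gap below $7/4$, but we know of no polynomial-time algorithm that finds an assignment with a ratio below $7/4$, even on planar graphs.

\paragraph{Our Contributions.}
In Section~\ref{sec:minmax} we show that approximating \minmaxface is at least as hard as approximating planar graph balancing, and that ratios below $3/2$ are NP-hard (Theorem~\ref{thm:lower}). We then give a $(7/4+\eps)$-approximation for biconnected graphs (Theorem~\ref{thm:approx}). The main difficulty is that errors must not accumulate along the SPQR-tree. Our algorithm therefore loses nothing on the boundary of a subgraph. It may keep several boundary options for one subgraph, but these have enough structure for an extension of the rounding in~\cite{eks}. We do not determine the optimal ratio, which lies between $3/2$ and $7/4$ unless P${}={}$NP.

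In Section~\ref{sec:uniform} we answer the three questions of~\cite{djkr}. A single reduction shows that \uniform is NP-complete for $k=5$ and for all $k\ge7$ (Theorem~\ref{thm:uniform}). Both problems are NP-complete on series-parallel graphs (Theorem~\ref{thm:sp}), so neither is fixed-parameter tractable in the treewidth unless P${}={}$NP. We complement this with an approximation scheme for \minmaxface on these graphs (Theorem~\ref{thm:ptas}).

\section{Preliminaries}

The graphs to be embedded are planar, biconnected and loopless. They may have parallel edges unless they are called simple. The \emph{size} of a face is the length of its boundary cycle, and $\opt(G)$ is the optimum of \minmaxface on~$G$. Instances of graph balancing may have loops.

We use the SPQR-tree~\cite{dt,gm} of $G$, rooted at a Q-node. A non-root node $\mu$ represents a subgraph $\pert(\mu)$ that meets the rest of $G$ in two \emph{poles}. For a Q-node this subgraph is a single edge. Any other node has a \emph{skeleton} $\skel(\mu)$, which consists of a \emph{parent edge} between the poles and one edge for each child. The skeleton is a cycle for an S-node, a bundle of at least three parallel edges for a P-node, and a simple 3-connected graph for an R-node. No child of an S-node is an S-node. The skeleton of an R-node has a unique embedding up to reflection, and two of its faces share at most one edge. The two faces of a skeleton at its parent edge are \emph{outer}, and the others are \emph{inner}.

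We only consider embeddings of $\pert(\mu)$ with both poles on the outer face. The poles split the boundary of that face into two \emph{boundary paths}. These embeddings are exactly the ones obtained by embedding $\skel(\mu)$, substituting an embedding for each child, and deleting the parent edge.

\section{Minimizing the Maximum Face}
\label{sec:minmax}

We first prove the lower bound and then present the algorithm.

\subsection{Hardness of Approximation}

A \emph{weighted triangulation} is a connected loopless plane multigraph whose faces are triangles, together with a \emph{weight} in $\{1,2\}$ for each edge and a \emph{demand} in $\{1,2\}$ for each face. We require that each face has at most one edge of weight~$2$ and that the total demand equals the total weight. An \emph{exact assignment} gives each edge to one of its two faces so that the weight received by every face equals its demand.

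The next lemma is essentially the hardness of planar graph orientation with 1-in-3 vertices, 2-in-3 vertices and synchronizers, which is a case of a dichotomy of the MIT Hardness Group~\cite{mit}. We give a direct proof in the form needed here.

\begin{lemma}\label{lem:exact}
It is NP-complete to decide whether a weighted triangulation has an exact assignment.
\end{lemma}

\begin{proof}
Membership in NP is clear. We reduce from \textsc{Planar 3-Sat}~\cite{l}. By repeating literals, we assume that every clause has exactly three. We also assume that the plane variable--clause multigraph is connected, since two components can be linked by a clause containing a fresh variable.

Replace each clause by a 4-cycle $X,M,Y,M'$ and a vertex $Z$ that lies outside the cycle and is adjacent to~$M$. Attach the three edges of the clause to $X$, $Y$ and $Z$. Turn each of these edges into a path of one or two \emph{negation edges}, choosing the length so that $X$ and $Y$ represent their literals and $Z$ represents the negation of its literal. Call the resulting plane graph~$N$. Put a vertex $C$ inside each of the 4-cycles and a \emph{ground vertex} inside every other face of~$N$, and join each new vertex to all corners of its face. This gives a loopless plane multigraph $\Delta$ with triangular faces.

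We ask for integer \emph{heights} $h$ on the vertices of $\Delta$, subject to one constraint per edge:
\begin{compactitem}
\item $h(v)-h(g)\in\{0,1\}$ if $g$ is a ground vertex adjacent to $v$;
\item $h(u)-h(v)\in\{-1,1\}$ if $uv$ is a negation edge;
\item $h(v)-h(u)\in\{0,1\}$ if $uv$ is one of $XM$, $XM'$, $YM$, $YM'$, $ZM$, $MC$, $M'C$, $YC$;
\item $h(C)-h(X)\in\{0,2\}$.
\end{compactitem}

Suppose that such heights exist. The ground vertices on both sides of a negation edge $uv$ have height $\min\{h(u),h(v)\}$. The dual of the variable--clause graph is connected, so all ground vertices have the same height, say~$0$. Thus the vertices of $N$ have heights in $\{0,1\}$, which we read as truth values. If $h(X)=h(Y)=0$ in a clause, then $h(C)=0$, hence $h(M)=0$, and hence $h(Z)=0$. So every clause is satisfied. Conversely, a satisfying assignment extends to valid heights by setting $h(g)=0$, $h(M)=h(M')=\max\{h(X),h(Y)\}$ and $h(C)=2h(M)-h(X)$.

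Let the weight of an edge be the gap between its two allowed differences. Traverse each face so that it lies on the left. Each of its edges then allows a lower and an upper increment of the height. Let the demand of the face be minus the sum of the three lower increments. The two faces of an edge traverse it in opposite directions. Choosing a difference for the edge therefore amounts to giving it to the face in which it has the upper increment, and the total demand equals the total weight. The chosen differences come from heights if and only if they sum to zero around every face, that is, if and only if the assignment is exact.

It remains to check the demands. A face containing a negation edge or an edge $XC$ has two further edges of weight~$1$ and has demand~$2$. Direct each edge of weight~$1$ towards its weakly higher end. This orientation is acyclic, so every other face has demand $1$ or~$2$.
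\end{proof}

\begin{theorem}\label{thm:lower}
For all fixed $c\ge1$ and $\eps>0$, a polynomial-time $c$-approximation for \minmaxface on simple biconnected graphs yields a polynomial-time $(c+\eps)$-approximation for graph balancing on planar multigraphs. Unless P${}={}$NP, there is no such algorithm with $c<3/2$.
\end{theorem}

\begin{proof}
Let $H$ be a planar instance with $s$ vertices and edges in total, positive weights $p_e$, and optimum~$\beta$. Let $q_v$ be the total weight of the loops at~$v$. Delete the loops, merge parallel edges, and attach a new leaf $v'$ to each $v$ with $q_v>0$. Extend the result to a simple triangulation of size $O(s)$ with at least four vertices. Its dual $\Gamma$ is simple and 3-connected, and has a face $F_v$ for each vertex~$v$.

Let $W\le\beta$ be the largest of the numbers $p_e$ and $q_v$, and let $\lambda=K/W$ for an integer $K$ chosen below. Replace the edge of $\Gamma$ dual to $vv'$ by a path of length $\lceil\lambda q_v\rceil$. For distinct adjacent vertices $u,v$ of $H$, replace the edge dual to $uv$ by a path with one edge for each edge $e$ of $H$ between $u$ and~$v$. In parallel to the edge representing $e$, add a path of length $\lceil\lambda p_e\rceil+1$.

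The resulting graph is simple and biconnected. Up to reflection, its embeddings are given by placing each added path in $F_u$ or in $F_v$, so they correspond to assignments of~$H$. The size of $F_v$ is $\lambda$ times the weight assigned to $v$, plus a nonnegative term $O(s)$. All other faces have size at most $\lambda\beta+O(s)$. Since $\lambda\beta\ge K$, a suitable $K=O(cs/\eps)$ proves the first claim.

For the second claim, take the dual of a weighted triangulation and add a loop of weight~$1$ at each vertex whose face has demand~$1$. The average weight per vertex is~$2$. So the optimum is $2$ if an exact assignment exists, and at least $3$ otherwise. Now apply Lemma~\ref{lem:exact}.
\end{proof}

\subsection{Approximation Algorithm}

Fix $0<\eps<1$ and an integer $T\ge2$. We will either reject $T$, which happens only if $T<\opt(G)$, or find an embedding with faces of size at most $(7/4+\eps)T$. Throughout this subsection, lengths are measured in units of~$T$.

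A \emph{type} is a pair $(x,y)$ of multiples of $1/(4T)$ in $[0,1]$. Sets of types are always understood to contain the \emph{mirror} $(y,x)$ of each member. A pair \emph{dominates} another if it is at most as large in both entries. An embedding of $\pert(\mu)$ \emph{realizes} a type if the lengths of its boundary paths dominate that type. It is \emph{feasible} if all its inner faces and both boundary paths have length at most~$1$.

An entry is \emph{long} if it is at least $3/4$. A type is \emph{high} if both entries are long, and \emph{low} otherwise. A set of types is \emph{plain} if it consists of one type and its mirror. It is \emph{heavy} if it is not plain, each of its types has a long entry, and one of the following holds:
\begin{compactenum}[(H1)]
\item the smaller entry of every low type is at most $1/4$;
\item up to mirroring there is one low type, and its smaller entry is at most $1/2$.
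\end{compactenum}
A set is \emph{tame} if it is plain or heavy.

\begin{proposition}\label{prop:sets}
In polynomial time one can either conclude that $T<\opt(G)$, or compute for every non-root node $\mu$ a nonempty set $\Phi(\mu)$ of types with the following properties.
\begin{compactenum}[(I1)]
\item Each type in $\Phi(\mu)$ comes with an embedding of $\pert(\mu)$ that realizes it and whose inner faces have size at most $7/4+\eps$.
\item The pair of boundary lengths of every feasible embedding of $\pert(\mu)$ is dominated by a type in $\Phi(\mu)$.
\item If $\mu$ is not an S-node, then $\Phi(\mu)$ is tame.
\end{compactenum}
\end{proposition}

We construct the sets bottom-up. If $T\ge\opt(G)$, an optimal embedding of $G$ induces feasible embeddings of all the graphs $\pert(\mu)$. Hence we may reject $T$ as soon as a set satisfying (I2) is empty. Before going through the kinds of nodes, we describe the rounding step that makes tame sets useful.

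\paragraph{Rounding.}
Let $H$ be a loopless multigraph in which each edge carries a nonempty tame set, and suppose that each heavy set contains a low type. Every vertex has an initial load, and some vertices are \emph{blocked}. A \emph{selection} picks a type for each edge and adds one of its two entries to the load of each endpoint.

\begin{lemma}\label{lem:round}
Given $c$, suppose that there is a selection in which
\begin{compactitem}
\item every unblocked vertex has load at most $c$ and receives at most one entry larger than $1/2$, and
\item every blocked vertex has load at most $c+1/4$ and receives no such entry.
\end{compactitem}
Then a selection with all loads at most $c+3/4$ can be found in polynomial time.
\end{lemma}

The proof adapts the leaf assignments, tree assignments and rotations of~\cite{eks}. Unlike the jobs there, our edges have several options, and their total weight depends on the option.

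\begin{proof}
Call an edge \emph{small} if its set is plain with entries differing by at most $1/2$, and \emph{big} otherwise. Every low type of a big edge has exactly one entry larger than $1/2$.

We solve a linear program that chooses a probability distribution on the types of each edge. Let $\ell_{e,v}$ be the expected entry of $e$ at~$v$. For big $e$, let $z_{e,v}$ be the probability that this entry exceeds $1/2$. We require expected load at most $c$ and $\sum_e z_{e,v}\le1$ at unblocked vertices, and expected load at most $c+1/4$ and $\sum_e z_{e,v}=0$ at blocked ones. The program is feasible by assumption.

The entries of a low type of a big edge have average at most $3/4$. Thus, on big edges, we can replace every high type by the even mixture of a low type and its mirror without increasing any $\ell$ or~$z$. We do so and discard the high types of big edges. Now $z_{e,u}+z_{e,v}=1$ for each big edge $e=uv$.

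For an edge $e=uv$, let $a$ be the least entry of its types, let $w$ be the least value of the larger entry, and let $(x^*,y^*)$ with $x^*\le y^*$ be a type of least sum. The following hold, also with $u$ and $v$ exchanged:
\begin{equation}\label{eq:inv}
\ell_{e,u}+\ell_{e,v}\ge x^*+y^*,\qquad
\ell_{e,u}\ge a,\qquad
w-\ell_{e,v}\le z_{e,u}\ \text{ if $e$ is big.}
\end{equation}
The last inequality follows from $\ell_{e,v}\ge(1-z_{e,u})w$.

To \emph{give $e$ to $v$ at cost $\gamma$} means to fix a type with entry at most $\ell_{e,u}$ at $u$ and at most $\ell_{e,v}+\gamma$ at~$v$. Whenever \eqref{eq:inv} holds, a small edge can be given to $v$ at cost $1/2$, and a big edge at cost $\max\{z_{e,u},1/4\}$. This is immediate if $(a,w)$ and its mirror are the only types. Otherwise (H1) holds, and there are three cases.
\begin{compactitem}
\item If $\ell_{e,u}\ge1/4$, use a type with larger entry~$w$.
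\item If $x^*\le\ell_{e,u}<1/4$, use $(x^*,y^*)$. The cost is $y^*-\ell_{e,v}\le\ell_{e,u}-x^*<1/4$.
\item If $\ell_{e,u}<x^*$, then $\ell_{e,v}>y^*\ge3/4$. Use a type with smaller entry~$a$.
\end{compactitem}

An edge is \emph{open} until its type is fixed. While open edges exist, we apply the first applicable rule below. The rules refer to open edges only.
\begin{compactenum}[1.]
\item If an edge $e=uv$ has a type dominating $(\ell_{e,u},\ell_{e,v})$, fix that type.
\item If there are big edges $e=uv$ with $z_{e,u}\le1/4$, give all of them simultaneously to their respective endpoints~$v$.
\item If a vertex has exactly one open edge, give this edge to that vertex.
\item Walk along open edges until a vertex repeats, never leaving a vertex by the edge of arrival and leaving by a big edge whenever possible. This yields a directed cycle. For each edge $e$ of the cycle, directed from $u$ to $v$, decrease $\ell_{e,u}$ and increase $\ell_{e,v}$ at unit rate. If $e$ is big, do the same with $z_{e,u}$ and $z_{e,v}$. Stop as soon as Rule~1 or Rule~2 applies.
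\end{compactenum}

Rule~4 preserves the first and third inequalities of \eqref{eq:inv}. Consider the second. If $\ell_{e,u}\ge x^*$ in the initial solution, then Rule~1 applies at the latest when $\ell_{e,u}$ reaches $x^*\ge a$. Otherwise (H1) holds, and initially $\frac34z_{e,u}\le\ell_{e,u}<\frac14$, so $z_{e,u}<1/3$. Initially we also have $\ell_{e,u}\ge a+z_{e,u}(w-a)\ge a+z_{e,u}/2$. Hence the difference $\ell_{e,u}-z_{e,u}$, which never changes, exceeds $a-1/6$. Since $z_{e,u}\ge1/4$ throughout Rule~4, we get $\ell_{e,u}>a$. So \eqref{eq:inv} is maintained. In particular Rule~4 stops, and the next step fixes an edge.

Rule~4 also preserves $\sum_e z_{e,v}\le1$, where the sum is over open big edges. The sum grows only if the cycle enters $v$ by a big edge and leaves by a small one. This cannot happen at the repeated vertex, because the entering edge was available when the walk first left it. At any other vertex it means that the entering edge is the only open big edge, and then the sum is at most $3/4$.

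Finally we bound the loads, counting $\ell_{e,v}$ for open edges. Rules 1 and~4 raise no load. If Rule~2 gives $e$ to $v$, then $z_{e,v}\ge3/4$. So $v$ is unblocked, and all its other open big edges are given away in the same step. Likewise, a blocked vertex loses all its big edges before Rule 3 or~4 is first used. Thus, whenever Rule~3 gives an edge to a vertex $v$, either $v$ has load at most $c$, or it has load at most $c+1/4$ and the edge is small. The cost is at most $3/4$ in the first case, since Rule~2 does not apply, and at most $1/2$ in the second. Afterwards $v$ has no open edge.
\end{proof}

\paragraph{Q-nodes and S-nodes.}
For a Q-node let $\Phi(\mu)=\{(1/T,1/T)\}$. For an S-node, let $\Phi(\mu)$ contain all sums of one type from each child in which both entries are at most~$1$. This set is computed by dynamic programming, and (I1) and (I2) are inherited from the children.

For any node $\mu$, fix a type $(a,t)\in\Phi(\mu)$ with $a$ minimum. We call it the \emph{floor type} and $a$ the \emph{floor} of~$\mu$.

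\begin{lemma}\label{lem:floor}
If $(x,y)\in\Phi(\mu)$ and $x<3/4$, then $t\le y+3/4$.
\end{lemma}

\begin{proof}
This is clear if $y\ge1/4$. Otherwise neither entry is long. Then $\Phi(\mu)$ is plain, or $\mu$ is an S-node whose children all have plain sets. In both cases all types in $\Phi(\mu)$ have the same sum, so $t=x+y-a\le y+3/4$.
\end{proof}

\paragraph{Obtaining tame sets.}
Let $\mu$ be a P-node or an R-node. An \emph{arrangement} consists of an embedding of $\skel(\mu)$ and a type from the set of each child, with one entry facing each of the two faces at the edge of that child. The \emph{load} of a face is the sum of the entries facing it. The loads of the two outer faces form the \emph{outer pair}. An arrangement is \emph{good} if all its loads are at most~$1$. By (I2) for the children, the boundary lengths of every feasible embedding of $\pert(\mu)$ are dominated by the outer pair of a good arrangement.

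\begin{lemma}\label{lem:push}
In polynomial time one can compute numbers $A\le B$ and a set $\Psi$ of types satisfying (I1), such that the outer pair of every good arrangement can be ordered as $(L,R)$ with $L\ge A$, $R\ge B$ and the following properties.
\begin{compactenum}[(a)]
\item $(L,R)\in\Psi$.
\item If $L<3/4$, then $(A,R)\in\Psi$. If $R<3/4$, then $(L,B)\in\Psi$.
\item If $B>1/4$, then $(L,\max\{B,1/2\})\in\Psi$.
\end{compactenum}
\end{lemma}

We always add to $\Psi$ all types dominated by its members, which preserves (I1). We prove the lemma below. First we use it to find a tame set $\Phi(\mu)\subseteq\Psi$ that dominates all these pairs $(L,R)$. Put
\[
R^*=\min\{y:(A,y)\in\Psi\},\quad
L^*=\min\{x:(x,B)\in\Psi\},\quad
L'=\max\{L^*,3/4\}.
\]
An empty minimum is $\infty$, and pairs with an entry above $1$ are omitted from the sets below.

If $R^*<3/4$, take $\Phi(\mu)=\{(A,R^*)\}$. By (b), this type dominates $(L,R)$ when $L<3/4$, and its mirror does when $L\ge3/4$. If $B\ge1/2$, take $\Phi(\mu)=\{(L^*,B)\}$, which suffices by~(c).

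Now assume $R^*\ge3/4$ and $B<1/2$. By (b), every pair $(L,R)$ is dominated by $(A,R^*)$, is dominated by $(L',B)$, or is high. In particular it has a long entry. Let $\Psi_{\mathrm{high}}$ be the set of high types in~$\Psi$. If $B\le1/4$, take
\[
\Phi(\mu)=\{(A,R^*),(L',B)\}\cup\Psi_{\mathrm{high}},
\]
which is plain or satisfies (H1).

If $1/4<B<1/2$, let $\lambda=\min\{x:(x,1/2)\in\Psi\}$. By (c), we always have $L\ge\lambda$. If $\lambda\le B$, every pair $(L,R)$ has both entries at least $\lambda$ and one long entry, so $\Phi(\mu)=\{(\lambda,1/2)\}$ suffices. If $\lambda>B$, both entries are at least $B$, and we take
\[
\Phi(\mu)=\{(B,\min\{R^*,L'\})\}\cup\Psi_{\mathrm{high}}.
\]
This set is contained in $\Psi$ because $A\le B$, and it is tame by (H1) or (H2). It remains to prove Lemma~\ref{lem:push}.

\paragraph{P-nodes.}
Here an arrangement is a left-to-right order of the children with a type for each. Every inner load is the sum of two facing entries.

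\begin{lemma}\label{lem:order}
Given $c$, one can compute in polynomial time a family of arrangements of a P-node with inner loads at most $c+\eps$, whose outer pairs include those of all arrangements with inner loads at most~$c$.
\end{lemma}

\begin{proof}
Try all choices of the first and last child and of their types. For computing inner loads, round each entry up to a multiple of $\eps/2$. Children with the same set of rounded types are interchangeable, and the number of such classes depends only on~$\eps$. A dynamic program decides whether the other children can be placed in between with all rounded inner loads at most $c+\eps$. Its state consists of the number of children used from each class and the rounded right entry of the latest child.
\end{proof}

Obtain $\Psi$ from Lemma~\ref{lem:order} with $c=7/4$. Then (a) holds. Let $\alpha$ and $\beta$ be two children with the smallest floors $A\le B$. Reflect a given good arrangement, if necessary, so that $\alpha$ is not last and $\beta$ is not first. Its left and right outer loads then satisfy $L\ge A$ and $R\ge B$.

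Suppose that $L<3/4$, and let $(A,t)$ be the floor type of~$\alpha$. If $\alpha$ is first, switch it to this type. By Lemma~\ref{lem:floor}, the adjacent inner load stays at most $7/4$. Otherwise the order is $X,\alpha,Y$ with nonempty sequences $X$ and~$Y$. Let $(p,q)$ be the type of $\alpha$, facing the entries $p'\le1-p$ of $X$ and $q'\le1-q$ of~$Y$. Move $\alpha$ to the front and give it the type $(A,t)$.
\begin{compactitem}
\item If $t\le p+3/4$, continue with the reflection of $X$ and then~$Y$. The new inner loads are $t+p'\le7/4$ and $L+q'<7/4$.
\item Otherwise $q\ge3/4$ by Lemma~\ref{lem:floor}. Continue with $X$ and then~$Y$. The new inner loads are $t+L<7/4$ and $p'+q'\le5/4$.
\end{compactitem}
Thus $(A,R)\in\Psi$. The second half of (b) is symmetric, with $\beta$ moved to the right end.

For (c), move $\beta$ to the right end in the same way. All entries of $\beta$ exceed $1/4$, so the entries facing it are below $3/4$. If $\beta$ is already last, switching to its floor type therefore keeps the adjacent inner load below $7/4$. Otherwise use the first of the two orders above. Each of its two new inner loads includes an entry that faced $\beta$, and so is below $7/4$. Hence $(L,B)\in\Psi$.

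\paragraph{R-nodes.}
Fix the embedding of $\skel(\mu)$. Let $A$ and $B$ be the sums of the floors of the children along the outer faces $f_L$ and $f_R$, named so that $A\le B$. Let $L$ and $R$ denote the loads of these faces.

A \emph{push} of a good arrangement $S$ is an arrangement $S'$ obtained by changing the types of some, possibly none, of the edges of one outer face. No entry facing that outer face may increase, and no entry facing an inner face may increase by more than $3/4$. Two faces share at most one edge, so the inner loads of $S'$ are at most $7/4$.

It suffices to put the outer pairs of all pushes into~$\Psi$. Indeed, (a) is then trivial. For (b), switch all edges of the outer face in question to their floor types, which is a push by Lemma~\ref{lem:floor}. For (c), try the same with $f_R$. If this is not a push, some edge has a type $(x,y)$, with $x$ facing $f_R$, and a floor type $(a,t)$ with $t>y+3/4$. Then $y<1/4$, and $x\ge3/4$ by Lemma~\ref{lem:floor}. As $a\le y$, we have $1\ge R\ge x+B-y$, so $x-y\le1-B<3/4$. Mirroring the type of this one edge is therefore a push. It leaves $f_R$ with load $R-x+y<1/2$, which gives~(c).

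Now consider a push $S'$ of $S$, and let $\eta=\eps/4$. Both outer faces are \emph{special}. An inner face is \emph{special} if it shares with an outer face an edge whose entry in $S$ facing that outer face exceeds~$\eta$. There are at most $2/\eta$ special inner faces. A non-parent edge is \emph{guessed} if both its faces are special, or if in $S$ it has an entry larger than $\eta^2$ facing a special inner face. There are $O(1/\eta^3)$ guessed edges. The algorithm tries all possibilities for the special faces, the guessed edges, and the types of the guessed edges in~$S'$.

Replace every unguessed edge that represents an S-node by the path of the children of that node. The unguessed non-parent edges now carry tame sets, and we call them \emph{atoms}. For the analysis, decompose the types in $S$ into types of atoms. We fix some types as follows.
\begin{compactenum}[(i)]
\item Each guessed edge receives its guessed type.
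\item Each atom at a special face receives its floor type, with the floor facing the special face.
\item Each remaining heavy atom without a low type receives an arbitrary type from its set.
\end{compactenum}
All edges at special faces are now fixed. For the correct guess, no special face has a larger load than in~$S'$. We discard the guess if an outer load exceeds $1$ or a special inner load exceeds $7/4$.

The unfixed atoms form a loopless multigraph on the non-special faces, and the fixed entries supply initial loads. Declare a non-special face blocked if it is incident to a heavy atom fixed in (ii) or~(iii). We claim that, for the correct guess, the types in $S$ satisfy the hypothesis of Lemma~\ref{lem:round} with $c=1+\eps$.

Let $g$ be a non-special face. Its load in $S$ is at most $1$, so it receives at most one entry larger than $1/2$. A guessed edge at $g$ is not incident to an outer face, so it has the same type in $S$ and~$S'$. A plain atom fixed in (ii) raises the load of $g$ by at most its entry in $S$ facing the special face. Since $g$ shares at most one skeleton edge with each special face, these increases total at most
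\[
2\eta+(2/\eta)\,\eta^2=\eps.
\]
A heavy atom fixed in (ii) or (iii) already has a long entry facing $g$ in~$S$. In case (ii), this is because its other entry is at most~$\eta$. So there is at most one such atom at $g$, it raises the load by at most $1/4$, and $g$ then receives no other entry larger than $1/2$. This proves the claim.

For each guess we run the algorithm of Lemma~\ref{lem:round} with $c=1+\eps$, discarding the guess if the linear program is infeasible. Otherwise we substitute the embeddings that come with the chosen types. This gives an embedding of $\pert(\mu)$ with inner faces of size at most $7/4+\eps$, and we add its outer pair to~$\Psi$. For the correct guess, this pair dominates the outer pair of~$S'$. This proves Lemma~\ref{lem:push} and Proposition~\ref{prop:sets}.

\paragraph{The root Q-node.}
Let $\nu$ be the child of the root. If $T\ge\opt(G)$, then by (I2) the set $\Phi(\nu)$ contains a type with both entries at most $1-1/T$. If there is no such type, we reject~$T$. Otherwise we add the root edge to the corresponding embedding, which creates two faces of size at most~$1$. Taking the smallest $T\in\{2,\dots,|E(G)|\}$ that is not rejected gives the following.

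\begin{theorem}\label{thm:approx}
For every fixed $\eps>0$, \minmaxface on biconnected planar multigraphs has a polynomial-time $(7/4+\eps)$-approximation.
\end{theorem}

\section{Perfectly Uniform Face Sizes}
\label{sec:uniform}

We write $k$-\uniform for the problem with a fixed face size~$k$. We first classify these problems, and then let $k$ depend on the input.

\subsection{A Dichotomy for Fixed $k$}

We use two devices from~\cite{djkr}: a wheel that subdivides a face into faces of size $k$, and the use of such a wheel as an edge with sides of different lengths. The reduction there lets signals of different strengths cross inside a face, which needs large faces. Starting from Lemma~\ref{lem:exact} avoids crossings.

\begin{theorem}\label{thm:uniform}
$k$-\uniform is NP-complete for $k=5$ and for every $k\ge7$, even on simple biconnected graphs.
\end{theorem}

\begin{proof}
Membership in NP is clear. Let $d=1$ if $k$ is odd and $d=2$ if $k$ is even. Then $k\ge2d+3$. To \emph{fill} a face bounded by a cycle, put a new vertex inside it and join this vertex by a path to every vertex of the cycle. For odd $k$, all these paths have length $(k-1)/2$. For even $k$, the cycle must be even, and the lengths alternate between $1$ and $k-2$. All new faces have size~$k$.

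Let $\Delta$ be a weighted triangulation. Its edges of weight $1$ form a connected spanning subgraph, because an edge of weight $2$ lies in a triangle whose other edges have weight~$1$. Replace every edge of weight $1$ by four parallel copies. Call the three faces between them \emph{wires} and give each wire demand~$1$. If all three wires receive their demand, exactly one of the two outermost copies goes to a triangle, and either one is possible. So this replacement does not affect the existence of an exact assignment. Call all present edges \emph{active}.

Next, expand each vertex $v$ into a cycle $D_v$ of \emph{passive} edges, by inserting a path of length zero or more at each corner of a face at~$v$. Choose the lengths so that a face with demand $t$ gets size $k-dt$ and each corner of a wire gets positive length. This is possible, since a triangle needs $k-dt-3\ge0$ passive edges and a wire needs $k-d-2\ge2$. Every vertex lies on at least three wires, so every $D_v$ has length at least~$3$.

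For even $k$ we must also make each $D_v$ even. Every wire has an even number of passive edges and every triangle an odd number. The number of triangles is even, so the total number of passive edges is even. Process a spanning tree of weight-$1$ edges of $\Delta$ from the leaves upwards. If $D_v$ is odd, move one passive edge between the two corners of a wire that joins $v$ to its parent. A wire has at least four passive edges, so both corners can be kept positive. At the end, the cycle of the root is even as well.

Fill every $D_v$, and call the resulting graph~$\Gamma$. We claim that $\Gamma$ is a subdivision of a simple 3-connected graph. After suppressing the subdivision vertices of the fillings, the vertex set is partitioned into wheels. Each weight-$1$ edge of $\Delta$ yields four disjoint edges between the corresponding wheels. Joining two disjoint 3-connected graphs by three disjoint edges gives a 3-connected graph, so 3-connectivity follows along a spanning tree. Parallel edges in a 3-connected plane graph would enclose a face of size $2$, and there is none. This proves the claim, and so $\Gamma$ has a unique embedding up to reflection.

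Finally, for every active edge $pq$ of weight $w$, add a path of length $dw+1$ in parallel to $pq$ and fill the resulting cycle of length $dw+2$. Let $W_{pq}$ be the added part, and let $G$ be the resulting graph, which is simple and biconnected. Up to reflection, an embedding of $G$ is determined by choosing, for each $W_{pq}$, its flip and the side of $pq$ on which it lies.

The boundary paths of $W_{pq}$ have lengths $dw+1$ and $k-1$. Since $dw+2<k$, in a $k$-uniform embedding the path of length $k-1$ faces the edge~$pq$. With this flip, all faces inside the gadget have size $k$, and the face of $\Gamma$ that contains $W_{pq}$ grows by~$dw$. A face with demand $t$ therefore has size $k$ if and only if it receives weight~$t$. Thus $G$ has a $k$-uniform embedding if and only if $\Delta$ has an exact assignment.
\end{proof}

On biconnected planar multigraphs, $k$-\uniform is solvable in linear time for $k=3,4$ and in $O(n^{1.5})$ time for $k=6$~\cite{djkr}. This completes the classification.

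\begin{corollary}
Let $k\ge3$. On biconnected planar multigraphs, $k$-\uniform is polynomial-time solvable if $k\in\{3,4,6\}$ and NP-complete otherwise.
\end{corollary}

\subsection{Series-Parallel Graphs}

\begin{theorem}\label{thm:sp}
When $k$ is not fixed, \uniform and the decision version of \minmaxface are NP-complete on simple biconnected series-parallel graphs.
\end{theorem}

\begin{proof}
We reduce from \textsc{Numerical Matching with Target Sums}, which is strongly NP-complete~\cite[SP17]{gj}. Given positive integers $x_i,y_i,t_i$ for $i=1,\dots,m$, it asks whether the $x$'s can be matched to the $y$'s so that the $m$ sums are $t_1,\dots,t_m$. Add to every $y_i$ and $t_i$ the same number, larger than twice the largest input number. Then neither two $x$'s nor two $y$'s can sum to a target. So we have $2m$ positive integers $n_1,\dots,n_{2m}$, and we must partition them into pairs with sums $t_1,\dots,t_m$. We may assume that $\sum_j n_j=\sum_i t_i$. Let $K$ be twice the largest of these numbers plus $2$, and let $k=2K$.

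A \emph{$j$-link} with poles $p$ and $q$ consists of the edge $pq$, two paths of lengths $j+1$ and $k-j-1$ from $p$ to a vertex $r$, and a path of length $j$ from $r$ to~$q$. We use only $j\le K/2-1$. A link has two inner faces. One has size $k$, and the one at $pq$ has size $k$ or $2j+2<k$, depending on the embedding. So in a $k$-uniform embedding the boundary paths of the link have lengths $1$ and $2j+1$, and either order is possible.

Let $N_j$ be the series composition of an $n_j$-link and $K-2n_j-1$ edges. Let $T_i$ be the series composition of $t_i$ many $1$-links and $K-t_i$ edges. If all inner faces have size $k$, the boundary lengths of $N_j$ are $K-2n_j$ and~$K$. Those of $T_i$ are $K+2x$ and $K+2(t_i-x)$, where any $x\in\{0,\dots,t_i\}$ is possible. Let $G$ be the parallel composition of these $3m$ graphs.

In a $k$-uniform embedding of $G$, the shorter side of $N_j$ faces a side of length $K+2n_j$, which must belong to some~$T_i$. There are $2m$ such shorter sides, and the $T_i$ have $2m$ sides in total. So each $T_i$ lies between some $N_j$ and $N_l$ with $n_j+n_l=t_i$, and these pairs form a solution. Conversely, given a solution, place the corresponding triples $N_j,T_i,N_l$ one after another, with the shorter sides facing~$T_i$. Consecutive triples meet in two sides of length $K$, so all faces have size~$k$.

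Finally, $\sum_j n_j=\sum_i t_i$ implies that the average face size of $G$ is~$k$. Hence $\opt(G)\le k$ if and only if $G$ has a $k$-uniform embedding.
\end{proof}

Series-parallel graphs have treewidth at most~$2$. Unless P${}={}$NP, neither problem is therefore fixed-parameter tractable with respect to treewidth. However, the lower bound of Theorem~\ref{thm:lower} does not persist on these graphs.

\begin{theorem}\label{thm:ptas}
\minmaxface has a polynomial-time approximation scheme on biconnected series-parallel multigraphs.
\end{theorem}

\begin{proof}
The SPQR-tree has no R-nodes. Treat Q-nodes, S-nodes and the root as in Section~\ref{sec:minmax}. At a P-node, let $\Phi(\mu)$ be the set of outer pairs produced by Lemma~\ref{lem:order} with $c=1$. None of these steps needs tameness. They maintain (I2), and they maintain (I1) with $1+\eps$ in place of $7/4+\eps$.
\end{proof}

\subsubsection*{Open Problems.}
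Does \minmaxface admit a $(3/2+\eps)$-approximation? By Theorem~\ref{thm:lower}, any ratio below $7/4$ would also give such a ratio for planar graph balancing. The exponent in the running time of our algorithm grows with $1/\eps$; can this be avoided? Does Theorem~\ref{thm:approx} extend to graphs with cutvertices?

\end{document}
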